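\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Porous media equations with space-time white noise]{Finite speed of propagation, waiting times and localization for porous media equations with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
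\subjclass[2020]{35R35, 35K65, 35R60, 60H15, 60J68}
\keywords{Porous media equation, space-time white noise, compact support property, waiting time}

\begin{document}

\begin{abstract}
We prove that every non-negative solution of the one-dimensional porous media equation with multiplicative space-time white noise has finite speed of propagation. No growth, continuity or non-degeneracy condition on the noise coefficient is needed. The proof combines localized mass and $H^{-1}$ estimates into a recursion for one quantity, which is closed by stochastic filtering. For the coefficient $u^\gamma$ with $\gamma<(m+1)/2$ we determine, up to constants, the probability that a given half-line is ever reached. In particular, a compactly supported solution stays in a bounded set for all time, and the size of this set has tail exponent $1+1/(m+1-2\gamma)$. This localization fails at $\gamma=(m+1)/2$. For $\gamma<(m+3)/4$, which includes branching and linear noise, we obtain a necessary and sufficient condition for a waiting time phenomenon. It admits steeper initial data than the deterministic condition.
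\end{abstract}

\maketitle

\section{Introduction}

We study the support of non-negative solutions to
\begin{equation}\label{spme}\tag{sPME}
\partial_t u=\partial_x^2(u^m)+\sigma\,\xi,\qquad u(0)=u_0,
\end{equation}
in one space dimension, where $\xi$ is space-time white noise. Our main interest is in $m>1$ and $\sigma=u^\gamma$, but $\sigma$ may be any adapted, locally square integrable random field.

We ask three questions. Does mass need a positive time to enter an interval lying at positive distance from $\supp u_0$? This is finite speed of propagation (FSOP). When is the same true for an interval that touches $\supp u_0$? This is a waiting time phenomenon (WTP). And how far does the solution ever get?

Theorem~\ref{thm:A} shows that FSOP holds for every $m>1$ and every $\sigma$. It also gives a condition for a WTP that does not depend on $\sigma$. Theorems~\ref{thm:B} and~\ref{thm:C} give sharp answers to the other two questions for power-law coefficients.

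\subsection{Support propagation under random forcing: State of the art}
Without noise, FSOP is classical. A solution starting in $[0,\infty)$ waits at the origin exactly when $u_0([0,r])=O(r^{(m+1)/(m-1)})$ as $r\to0$; see \cite{Al,CS,Va}.

For linear multiplicative noise that is regular in space, FSOP was proved by Barbu and R\"ockner \cite{BR} and by Gess \cite{Ge}, through the transformation $u\mapsto e^{-W}u$. Fischer and Gr\"un \cite{FG} replaced the transformation by localized energy estimates and a filtering argument with stopping times, and also obtained a sufficient condition for a WTP. Gr\"un, Sauerbrey and Utley \cite{GSU} treated spatially regular, nonlinear conservative noise. They reduce terms with different scaling to a recursion for one integral quantity, to which the filtering argument applies. See \cite{LW,SU} for further recent work.

For white noise, neither the transformation nor the energies $\int\zeta^2u^{\alpha+1}$ used in \cite{FG,GSU} are available, because their It\^o corrections are infinite. Martingale solutions on an interval were constructed by Dareiotis, Gerencs\'er and Gess \cite{DGG}. To our knowledge, FSOP has not been established for \eqref{spme} with $m>1$, even for $\sigma=u$ or $\sigma=\sqrt u$.

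Much more is known for $m=1$ and $\sigma=u^\gamma$. Compact support persists for $\gamma=1/2$ by Iscoe \cite{Is}, for $\gamma<1/2$ by Shiga \cite{Sh}, and for $\gamma<1$ by Mueller and Perkins \cite{MP}; see also \cite{HKY,Kr}. It is lost for $\gamma\ge1$ \cite{Mu}. For $\gamma=1/2$, duality with a semilinear equation gives exact hitting probabilities \cite{Is}.

\subsection{Discussion of the results}
Our results hold for every non-negative weak solution. We use no uniqueness, comparison principle, duality or continuity of the density. Two exponents occur:
\begin{equation}\label{exponents}
\nu_0=\frac{m+1}{m-1},\qquad \nu=1+\frac1{m+1-2\gamma}.
\end{equation}

Let $u_0$ be carried by $[0,\infty)$, and let $T$ be the first time at which $(-\infty,0)$ contains mass. For arbitrary noise we show
\[
\P(T\le t)\le C(m)\,t^{1/(m-1)}\int x^{-\nu_0}\,u_0(\d x).
\]
The Barenblatt solution shows that this has the right scaling. Thus no choice of $\sigma$ improves on the deterministic spreading rate $t^{1/(m+1)}$ in probability.

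For $\sigma=u^\gamma$ with $0<\gamma<(m+1)/2$, the noise confines the solution:
\[
\P(T<\infty)\asymp\min\Big\{1,\int x^{-\nu}\,u_0(\d x)\Big\}.
\]
If moreover $\gamma<(m+3)/4$, finiteness of this integral is equivalent to a WTP. The conditions in \cite{FG,GSU}, by contrast, are sufficient conditions and carry a logarithmic correction.

For $\gamma\ge(m+3)/4$ we identify the critical power of $u_0$ for a WTP, but do not decide the borderline case.

\subsection{Applications}
The equation with $m=2$ and $\sigma=\sqrt u$ is the formal limit of critical branching particles with local repulsion; see \cite{DGG} and, for mean-field interaction, \cite{MR}. We find that such a population ever reaches a large distance $R$ with probability of order $R^{-3/2}$. For super-Brownian motion the order is $R^{-2}$.

For linear noise and $m>1$ the order is $R^{-m/(m-1)}$. Data $u_0\asymp x_+^\beta$ then wait precisely when $\beta>1/(m-1)$, whereas without noise they wait precisely when $\beta\ge2/(m-1)$.

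Theorem~\ref{thm:B} also covers $m=1$, where it gives the order $R^{-(3-2\gamma)/(2-2\gamma)}$ for the equation of \cite{MP}. We know of no earlier two-sided bound of this kind for $\gamma\neq1/2$.

\subsection{Strategy of the proof}
We follow the scheme of \cite{GSU}: localized estimates, reduction to one quantity, and the filtering of \cite{FG} along shrinking balls. Our quantity is the initial mass of a ball plus a bound for the expected flux into it,
\[
Y_r(\tau)=\E\Big[u_0(B_r)+r^{-2}\int_0^\tau\!\!\int_{B_r}u^m\Big].
\]

The local mass is a non-negative semimartingale whose drift is controlled by $Y_r$. Hence $Y_r$ also controls its quadratic variation $\iint\chi^2\sigma^2$, where $\chi$ is the cut-off. This use of the quadratic variation is central to Krylov's proof \cite{Kr} for $m=1$.

The additional observation is that, in one dimension, the same integral is the It\^o correction of the localized $H^{-1}$ energy. Therefore the dissipation $\iint\chi^2u^{m+1}$ is bounded in terms of $Y_r$, whatever $\sigma$ may be. If we stop when the local mass reaches a small multiple of its critical size, interpolation gives
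\[
Y_{r/2}\le \E u_0(B_{r/2})+\eta\,Y_r
\]
with $\eta$ small. This recursion is linear, so its iteration loses nothing. For the lower bounds we feed the same local estimates into a convex test function argument in the spirit of \cite{CS}.

\subsection{Organization of the manuscript}
Section~\ref{sec:results} contains the definitions and the results, and Section~\ref{sec:not} fixes notation. The localized estimates are proved in Section~\ref{sec:loc}. Section~\ref{sec:upper} gives the upper bounds on propagation and Section~\ref{sec:lower} the lower bounds. In Appendix~\ref{app} we construct solutions on the line.

\section{Preliminaries and statement of the results}\label{sec:results}

\subsection{Assumptions and background on weak solutions}
Let $m\ge1$ and let $\cO\subset\R$ be an open interval. We work on a filtered probability space satisfying the usual conditions. It carries a cylindrical Wiener process $W$ on $L^2(\cO)$, with $\xi=\partial_tW$.

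\begin{defn}[Solution]\label{def:sol}
A \emph{solution} to \eqref{spme} on $\cO$ consists of a progressively measurable field $\sigma$ and an adapted, vaguely continuous process $(u_t)_{t\ge0}$ of non-negative Radon measures on $\cO$ such that, almost surely:
\begin{enumerate}
\item $u_t$ has a density $u(t,\cdot)$ for almost every $t$, and $u^m+\sigma^2\in L^1_{\rm loc}([0,\infty)\times\cO)$;
\item for each $\phi\in C_c^\infty(\cO)$ and all $t\ge0$,
\begin{equation}\label{weak}
\langle u_t,\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\!\!\int u^m\phi''+\int_0^t\!\!\int\sigma\phi\,\d W .
\end{equation}
\end{enumerate}
It is a \emph{finite-mass solution} if $\cO=\R$ and, almost surely, $u_0(\R)<\infty$ and $\int_0^t\int_\R(u^m+\sigma^2)<\infty$ for all $t$.
\end{defn}

No boundary condition is imposed, so the definition includes non-negative solutions of the Dirichlet problem in \cite{DGG}. By Proposition~\ref{prop:ex}, finite-mass solutions with $\sigma=u^\gamma$ exist for all $0<\gamma\le(m+1)/2$ and all finite $u_0\ge0$.

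\subsection{Statement of results}
\begin{defn}[Entry time, range]
For an open set $G\subset\cO$ we put $T_G=\inf\{t\ge0:u_t(G)>0\}$. The range up to time $t$ is $\cR_t=\bigcup_{s\le t}\supp u_s$, and $\cR=\bigcup_t\cR_t$. We say that $u$ has FSOP if $T_G>0$ almost surely for every bounded interval $G$ with $\overline G\subset\cO\setminus\supp u_0$.
\end{defn}

In the theorems $u_0$ is deterministic, and $\nu_0,\nu$ are given by \eqref{exponents}. An atom at $x_0$ makes $\int|x-x_0|^{-\alpha}u_0(\d x)$ infinite.

\begin{thm}[FSOP and WTP for arbitrary noise]\label{thm:A}
Let $m>1$ and let $u$ be a solution to \eqref{spme}.
\begin{enumerate}
\item Let $G$ be a bounded open interval with $\overline G\subset\cO$ and $u_0(G)=0$. If $|x-x_0|^{-\nu_0}$ is $u_0$-integrable near both endpoints $x_0$ of $G$, then $T_G>0$ almost surely. In particular, $u$ has FSOP.
\item Let $u$ be a finite-mass solution and let $G$ be an open half-line with endpoint $x_0$ and $u_0(G)=0$. Then, with $C$ depending only on $m$,
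\begin{equation}\label{hitA}
\P(T_G\le t)\le C\,t^{1/(m-1)}\int|x-x_0|^{-\nu_0}\,u_0(\d x)\qquad\text{for all }t>0 .
\end{equation}
\item Let $u$ be a finite-mass solution and let $u_0\ne0$ have compact support. Then, almost surely, $\cR_t$ is bounded for every $t$, and $\inf\cR_t$ and $\sup\cR_t$ are continuous in $t$.
\end{enumerate}
\end{thm}

\begin{thm}[Hitting probabilities and a criterion for WTP]\label{thm:B}
Let $m\ge1$ and $0<\gamma<(m+1)/2$. Let $u$ be a finite-mass solution with $c_0u^\gamma\le|\sigma|\le c_1u^\gamma$ for some $c_0,c_1>0$, and let $u_0$ be carried by $[0,\infty)$. Put
\[
T=T_{(-\infty,0)},\qquad I=\int x^{-\nu}\,u_0(\d x)\in[0,\infty].
\]
\begin{enumerate}
\item With constants $c,C>0$ depending only on $m,\gamma,c_0,c_1$,
\[
c\min\{1,I\}\le\P(T<\infty)\le CI,\qquad \P(T=\infty)\le CI^{-1/\nu}.
\]
\item If $I<\infty$, then $T>0$ almost surely.
\item If $\gamma<(m+3)/4$ and $I=\infty$, then $T=0$ almost surely.
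\item If $\gamma\ge(m+3)/4$ and $\liminf_{r\to0}r^{-1-\beta}u_0([0,r])>0$ for some $\beta<2/(m-1)$, then $T=0$ almost surely.
\end{enumerate}
\end{thm}

\begin{thm}[No localization at the endpoint]\label{thm:C}
Let $m\ge1$ and let $u$ be a finite-mass solution with $u_0\neq0$ and $|\sigma|\le c_1u^{(m+1)/2}$. Then $\inf\cR=-\infty$ and $\sup\cR=\infty$ almost surely.
\end{thm}

The equation is invariant under translations and reflections, so Theorems~\ref{thm:A} and~\ref{thm:B} give the following.

\begin{col}
Let $u$ be a finite-mass solution with $m$, $\gamma$ and $\sigma$ as in Theorem~\ref{thm:B}.
\begin{enumerate}
\item If $\supp u_0\subset[-R_0,R_0]$, then $\cR$ is almost surely bounded, and
\[
\P(\cR\not\subset[-R,R])\asymp\min\{1,u_0(\R)R^{-\nu}\}\qquad\text{for }R>2R_0 .
\]
\item Let $u_0$ be carried by $[0,\infty)$ and have a density comparable to $x^\beta$ near $0$. Put
\[
\beta_c=\min\Big\{\frac1{m+1-2\gamma},\frac2{m-1}\Big\},\qquad\text{with }2/0=\infty .
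\]
Then, almost surely, $T>0$ if $\beta>\beta_c$ and $T=0$ if $\beta<\beta_c$.
\end{enumerate}
\end{col}

\section{Notation and auxiliary results}\label{sec:not}

From now on $u_0$ may be random unless stated otherwise. Constants $C$ depend only on $m$ and, when these are present, on $\gamma,c_0,c_1$. We write $q=m+1-2\gamma$, so that $\nu=1+1/q$.

Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For a ball $B_r=(x_0-r,x_0+r)$ with closure in $\cO$, let $\chi_r(x)=\chi((x-x_0)/r)$ and
\begin{gather*}
X_r(t)=\langle u_t,\chi_r\rangle,\qquad F_r(t)=r^{-2}\int_0^t\!\!\int_{B_r}u^m,\qquad Y_r(\tau)=\E[u_0(B_r)+F_r(\tau)],\\
S_r(t)=\int_0^t\!\!\int\chi_r^2\sigma^2,\qquad D_r(t)=\int_0^t\!\!\int\chi_r^2u^{m+1}.
\end{gather*}
A dot denotes the integrand in time; for example, $\dot S_r=\int\chi_r^2\sigma^2\,\d x$. Stopping times may be infinite.

\emph{Taking expectations.} Suppose that $0\le U\le V+N$, where $V\ge0$ is non-decreasing and $N$ is a continuous local martingale with $N_0=0$. Localization and Fatou's lemma give $\E U_\tau\le\E V_\tau$ for bounded stopping times $\tau$. If $U$ is non-decreasing, this holds for all $\tau$.

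\emph{Restarting.} Let $\varsigma$ be a stopping time. Conditionally on any non-null event in $\mathscr F_\varsigma$ on which $\varsigma<\infty$, the process $u_{\varsigma+\cdot}$ is again a solution, for the shifted filtration and noise.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For open $G$, the map $t\mapsto u_t(G)$ is lower semicontinuous and $T_G$ is a stopping time. If $u_0(G)=0$, then $u_t(G)=0$ for all finite $t\le T_G$.
\item For a finite-mass solution, \eqref{weak} holds for all smooth $\phi$ that are bounded together with their derivatives. Moreover, $M^*=\sup_{t\ge0}u_t(\R)$ is almost surely finite and $\P(M^*>K)\le\E u_0(\R)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) is a supremum of continuous functions $\langle u_t,\phi\rangle$, and the filtration is right-continuous. For (ii), insert $\phi\,\chi(\cdot/R)$ in \eqref{weak} and let $R\to\infty$, first for $\phi=1$. The integrals converge locally uniformly in time, in probability. In particular, $u_t(\R)$ is a non-negative continuous local martingale, which gives the claims on $M^*$.
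\end{proof}

\section{Localized energy estimates for weak solutions}\label{sec:loc}

\begin{lemma}[Localized mass and energy]\label{lem:loc}
Let $\tau$ be a stopping time and $Y=Y_r(\tau)$.
\begin{enumerate}
\item $\E X_r(\tau')\le CY$ for all bounded stopping times $\tau'\le\tau$.
\item For every lower semicontinuous $g:[0,\infty)\to[0,\infty]$ with finite integral,
\[
\E\int_0^\tau g(X_r)\,\d S_r\le CY\int_0^\infty g(s)\,\d s .
\]
\item If $X_r\le L$ on $[0,\tau)$ for a constant $L>0$, then $\E D_r(\tau)\le CrLY$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{weak}, $X_r=X_r(0)+A+N$, where $|\d A|\le C\,\d F_r$ and $N$ is a local martingale with bracket $S_r$. Taking expectations gives (i).

\emph{Ad} (ii). By monotone convergence we may assume that $g$ is continuous and bounded. The function $\Theta(s)=\int_0^s\int_y^\infty g$ satisfies $\Theta\ge0$, $0\le\Theta'\le\|g\|_{L^1}$ and $\Theta''=-g$. It\^o's formula yields
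\[
\frac12\int_0^tg(X_r)\,\d S_r\le\|g\|_{L^1}\big(X_r(0)+CF_r(t)\big)+\int_0^t\Theta'(X_r)\,\d N ,
\]
and we take expectations.

\emph{Ad} (iii). Let $\Gamma(x)=\frac r2e^{-|x|/r}$, so that $\Gamma''=r^{-2}\Gamma-\delta_0$. Let $\varphi_\eps$ be an even, non-negative, smooth mollifier and put $\Gamma_\eps=\Gamma*\varphi_\eps$. Then $0\le\Gamma_\eps\le r/2$ and $|\Gamma_\eps'|\le1/2$.

The process $v=\chi_ru$ is a continuous semimartingale in $H^{-3}(\R)$. Indeed, its drift $\chi_r(u^m)''$ is integrable in time with values in this space, and multiplication by $\chi_r\sigma\in L^2$ is Hilbert--Schmidt from $L^2$ to $H^{-1}$. The quadratic form $\mathcal E=\langle v,\Gamma_\eps*v\rangle$ is bounded on $H^{-3}(\R)$, and $0\le\mathcal E\le\frac r2X_r^2$ because $v\ge0$. By It\^o's formula,
\begin{equation}\label{ito}
\d\mathcal E=2\int u^m\big(\chi_r\,\Gamma_\eps*v\big)''\,\d x\,\d t+\Gamma_\eps(0)\,\d S_r+\d\tilde N
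\end{equation}
with a local martingale $\tilde N$. Since $|\Gamma_\eps*v|\le\frac r2X_r$ and $|\Gamma_\eps'*v|\le\frac12X_r$, we have
\[
\big(\chi_r\,\Gamma_\eps*v\big)''\le-\chi_r\,\varphi_\eps*v+Cr^{-1}X_r\one_{B_r}.
\]
On $\{\tau>0\}$ we have $\mathcal E(0)\le\frac r2LX_r(0)$. Hence, for $t\le\tau$,
\[
2\int_0^t\!\!\int\chi_ru^m\,\varphi_\eps*v\le\frac r2LX_r(0)+CrLF_r(t)+\frac r2S_r(t)+\tilde N_t .
\]
Part (ii) with $g=\one_{[0,2L)}$ gives $\E S_r(\tau)\le CLY$. We take expectations and let $\eps\to0$ by Fatou's lemma.
\end{proof}

\section{Proof of the main results: upper bounds}\label{sec:upper}

We treat two situations at once.
\begin{itemize}
\item[(A)] $m>1$, $\sigma$ is arbitrary, and all stopping times are bounded by a fixed $t>0$. We set $\alpha=\nu_0$ and $\Lambda=t^{-1/(m-1)}$.
\item[(B)] $m\ge1$, $0<\gamma<(m+1)/2$ and $|\sigma|\ge c_0u^\gamma$. We set $\alpha=\nu$ and $\Lambda=1$.
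\end{itemize}
In both cases $\Lambda r^\alpha$ is the critical mass at scale $r$.

\begin{lemma}[Recursion for one quantity]\label{lem:rec}
Assume \textup{(A)} or \textup{(B)}. For every $\eta>0$ there is $\eps>0$, depending only on $\eta$ and $m$, and in case \textup{(B)} on $\gamma,c_0$, such that
\[
X_r\le\eps\Lambda r^\alpha\ \text{ on }[0,\tau)\qquad\Longrightarrow\qquad\E F_{r/2}(\tau)\le\eta\,Y_r(\tau).
\]
\end{lemma}

\begin{proof}
Put $L=\eps\Lambda r^\alpha$ and $Y=Y_r(\tau)$.

\emph{Case} (A). By Lemma~\ref{lem:loc}(i), $\E\int_0^\tau X_r\,\d s\le CtY$. We write $u^m=(u^{m+1})^{1-1/m}u^{1/m}$ and use H\"older's inequality on $\Omega\times[0,\tau]\times B_{r/2}$. With Lemma~\ref{lem:loc}(iii),
\[
\E F_{r/2}(\tau)\le Cr^{-2}(rLY)^{1-1/m}(tY)^{1/m}=C\eps^{1-1/m}Y .
\]

\emph{Case} (B). Fix $b\in(0,1)$ with $p=m+b\ge2\gamma$, and let $\lambda=r^{1/q}$, so that $r\lambda=r^\nu$. At a fixed time, write $j=\int_{B_{r/2}}u^m$ and $J=\int_{B_r}u^m$. We claim that, for $\theta\in(0,1)$,
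\begin{equation}\label{pointwise}
j\le\theta J+2\lambda^{-1}\dot D_r+C\theta^{-b/m}r^{1+b}\lambda^{b-1}X_r^{-b}\dot S_r .
\end{equation}
As in the iteration lemma of \cite{GSU}, we tolerate a small multiple of the same integral on a larger ball.

To prove \eqref{pointwise}, we may assume that $j>\theta J$ and $j>2\lambda^{-1}\dot D_r$. The set $\{u>\lambda\}$ contributes at most $\lambda^{-1}\dot D_r<j/2$ to $j$. Jensen's inequality therefore gives
\[
\Big(\frac jr\Big)^{p/m}\le\frac Cr\int_{B_{r/2}\cap\{u\le\lambda\}}u^p\le\frac Cr\lambda^{p-2\gamma}\dot S_r=C\lambda^{b-1}\dot S_r .
\]
The last step uses $p-2\gamma=q+b-1$. Again by Jensen's inequality,
\[
0<\frac{X_r}r\le C\Big(\frac Jr\Big)^{1/m}\le C\Big(\frac j{\theta r}\Big)^{1/m}.
\]
Thus $(j/r)(X_r/r)^b\le C\theta^{-b/m}(j/r)^{p/m}\le C\theta^{-b/m}\lambda^{b-1}\dot S_r$, which proves \eqref{pointwise}.

We multiply \eqref{pointwise} by $4r^{-2}$ and integrate over $\Omega\times[0,\tau]$. We use Lemma~\ref{lem:loc}(iii) for the second term, and Lemma~\ref{lem:loc}(ii) with $g(s)=s^{-b}\one_{[0,2L)}(s)$ for the third. Since $L/(r\lambda)=\eps$, this gives
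\[
\E F_{r/2}(\tau)\le\big(4\theta+C\eps+C\theta^{-b/m}\eps^{1-b}\big)Y .
\]
We choose first $\theta$ and then $\eps$ small.
\end{proof}

\begin{prop}[Filtering]\label{prop:filter}
Assume \textup{(A)} or \textup{(B)}. Let $G$ be a bounded open interval with $\overline G\subset\cO$, or an open half-line if $u$ is a finite-mass solution. Suppose that $u_0(G)=0$. Let $\rho>0$ be such that $\overline{B_\rho(x_0)}\subset\cO$ for $x_0\in\partial G$. Then, for every bounded stopping time $\tau_0$,
\begin{equation}\label{filter}
\P(T_G<\tau_0)\le\frac C\Lambda\sum_{x_0\in\partial G}\E\Big[\int_{B_\rho(x_0)}|x-x_0|^{-\alpha}u_0(\d x)+\rho^{-\alpha}F_\rho(\tau_0)\Big],
\end{equation}
where $F_\rho$ is centered at $x_0$.
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite. Fix $x_0\in\partial G$ and take $\eps$ from Lemma~\ref{lem:rec} with $\eta=2^{-\alpha-1}$. For $k\ge0$ put
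\[
r_k=2^{-k}\rho,\qquad L_k=\eps\Lambda r_k^\alpha,\qquad\tau_{k+1}=\tau_k\wedge\inf\{s:X_{r_k}(s)\ge L_k\},
\]
and
\[
y_k=Y_{r_k}(\tau_k)/L_k,\qquad a_k=\E u_0(B_{r_k})/L_k .
\]
Lemma~\ref{lem:rec} applies with $r=r_k$ and $\tau=\tau_{k+1}$. Since $\tau_{k+1}\le\tau_k$ and $L_k=2^\alpha L_{k+1}$, it gives $y_{k+1}\le a_{k+1}+\frac12y_k$. Moreover,
\[
\sum_kr_k^{-\alpha}\one_{B_{r_k}}(x)\le C|x-x_0|^{-\alpha}\one_{B_\rho}(x).
\]
Consequently,
\begin{equation}\label{sumy}
\sum_{k\ge0}y_k\le2\sum_{k\ge0}a_k+\frac{2\E F_\rho(\tau_0)}{L_0}\le\frac C\Lambda\E\Big[\int_{B_\rho}|x-x_0|^{-\alpha}u_0(\d x)+\rho^{-\alpha}F_\rho(\tau_0)\Big].
\end{equation}

On $\{\tau_{k+1}<\tau_k\}$ we have $X_{r_k}(\tau_{k+1})\ge L_k$. By Lemma~\ref{lem:loc}(i) and Markov's inequality, this event has probability at most $Cy_k$. Let $\tau^*$ be the minimum of $\lim_k\tau_k$ over the endpoints of $G$. By \eqref{sumy}, $\P(\tau^*<\tau_0)$ is bounded by the right-hand side of \eqref{filter}. At each endpoint we also have
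\begin{equation}\label{noflux}
\E F_{r_k}(\tau^*)\le y_kL_k\to0 .
\end{equation}

It remains to show that $T_G\ge\tau^*$. For large $k$ choose a smooth $\phi_k$ with $0\le\phi_k\le\one_G$ and $|\phi_k''|\le Cr_k^{-2}$, such that $\phi_k(x)=1$ if $x\in G$ and $\operatorname{dist}(x,\partial G)\ge r_k$. Then $\langle u_0,\phi_k\rangle=0$. Taking expectations in \eqref{weak} and using \eqref{noflux}, we get
\[
\E\langle u_{s\wedge\tau^*},\phi_k\rangle\le C\sum_{x_0\in\partial G}\E F_{r_k}(\tau^*)\to0 .
\]
By Fatou's lemma, $u_{s\wedge\tau^*}(G)=0$ almost surely for all rational $s$. By Lemma~\ref{lem:basic}(i), $u_s(G)=0$ for all $s\le\tau^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Ad} (i). We use (A) with $t=1$. Given $\theta>0$, choose $\rho$ so small that the integrals against $u_0$ in \eqref{filter} are at most $\theta$. Let $\tau_0$ be the minimum of $1$ and the first time at which $F_\rho$ reaches $\theta\rho^\alpha$ at some endpoint. Then $\tau_0>0$ almost surely, so
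\[
\P(T_G=0)\le\P(T_G<\tau_0)\le C\theta .
\]
We let $\theta\to0$.

\emph{Ad} (ii). We use (A) with $\tau_0=t\wedge\inf\{s:\int_0^s\int_\R u^m\ge n\}$, so that $F_\rho(\tau_0)\le n\rho^{-2}$. Letting $\rho\to\infty$ and then $n\to\infty$ in \eqref{filter} bounds $\P(T_G<t)$ by the right-hand side of \eqref{hitA}. Since this bound is continuous in $t$, we obtain \eqref{hitA}. The same proof applies to random $u_0$, with an expectation on the right-hand side.

\emph{Ad} (iii). Boundedness follows from \eqref{hitA} by letting $x_0\to\pm\infty$. The function $e_t=\sup\cR_t$ is non-decreasing, and it is left-continuous by Lemma~\ref{lem:basic}(i). If it had a jump, there would be rationals $e_0<a<a'$ with $T_{(a,\infty)}=T_{(a',\infty)}<\infty$.

To exclude this, restart at $\varsigma=T_{(a,\infty)}$. The new initial datum has integrable total mass and vanishes on $(a,\infty)$. So the random version of \eqref{hitA} gives $T_{(a',\infty)}>\varsigma$ almost surely on $\{\varsigma<\infty\}$. The argument for $\inf\cR_t$ is symmetric.
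\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)} and of the bound $\P(T<\infty)\le CI$]
We repeat the proofs of Theorem~\ref{thm:A}(i) and (ii) in case (B), with $G=(-\infty,0)$. For the second one we take $\tau_0=n\wedge\inf\{s:\int_0^s\int_\R u^m\ge n\}$, which tends to infinity with $n$.
\end{proof}

\section{Proof of the main results: lower bounds}\label{sec:lower}

In this section $u$ is a finite-mass solution, $u_0$ is carried by $[0,\infty)$, and $T=T_{(-\infty,0)}$. By Lemma~\ref{lem:basic}(i), $u_t$ is carried by $[0,\infty)$ for $t\le T$. The assumed upper bounds on $|\sigma|$ then imply that $\sigma$ vanishes on $[0,T]\times(-\infty,0)$.

Let $w$ be a positive convex function on $[0,\infty)$ which extends to a smooth function on $\R$ that is bounded together with its derivatives. Then
\begin{equation}\label{Z}
Z_t=\langle u_{t\wedge T},w\rangle=Z_0+A_t+N_t,\qquad A_t=\int_0^{t\wedge T}\!\!\int w''u^m,\qquad\langle N\rangle_t=\int_0^{t\wedge T}\!\!\int w^2\sigma^2 ,
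\end{equation}
where $A$ is non-decreasing. If $Z_0=L>0$ is constant, we call $[0,\tau]$ an \emph{epoch at level $L$}, where
\[
\tau=T\wedge\inf\{t:Z_t\notin(L/2,2L)\}.
\]
We say that the epoch \emph{fails} if $\tau<\infty$ and $Z_\tau=L/2$. We have $A\le L-N$ up to time $\tau$, and failure forces $N_\tau\le-L/2$. Taking expectations and using Doob's inequality, we obtain
\begin{equation}\label{epoch}
\E A_\tau\le L,\qquad\P(\text{failure})\le4L^{-2}\,\E\langle N\rangle_\tau .
\end{equation}

\subsection{Subcritical noise}
Let $|\sigma|\le c_1u^\gamma$ with $0<\gamma<(m+1)/2$. Fix $\delta\in(0,1)$ and take $w(x)=(x+\delta)^{-\nu}$. We split $Z_t$ at $x+\delta=\rho$ and apply H\"older's inequality to the first part. For every $\rho>0$ and almost every $t<T$, this gives
\begin{equation}\label{holder}
Z_t\le\big(H(\rho)\dot A_t\big)^{1/m}+\rho^{-\nu}M^*,\qquad
H(\rho)=\begin{cases}\big(\int_\delta^{\rho\vee\delta}y^{\nu_0-\nu-1}\,\d y\big)^{m-1},&m>1,\\ \rho^2,&m=1.\end{cases}
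\end{equation}
In particular,
\begin{equation}\label{dies}
\liminf_{t\to\infty}Z_t=0\qquad\text{almost surely on }\{T=\infty,\ A_\infty<\infty\}.
\end{equation}

\begin{lemma}\label{lem:epoch}
An epoch at level $L$ ends in finite time almost surely. It fails with probability at most $CL^{-1/\nu}$, where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{epoch} and \eqref{dies}.

For $k\in\mathbb Z$, let $r_k=(3/2)^k$ and let $B^k$ be the ball with center $2r_k-\delta$ and radius $r_k$. We mark the corresponding objects from Section~\ref{sec:not} with a superscript $k$, and write $Y^k=Y^k(\tau)$. The balls $B^k$ have bounded overlap, and the sets $\{\chi^k=1\}$ cover $[0,\infty)$. On $B^k$ we have $r_k<x+\delta<3r_k$. Hence, by \eqref{Z} and \eqref{epoch},
\begin{equation}\label{cells}
\sum_kr_k^{-\nu}Y^k\le CL,\qquad X^k\le CLr_k^\nu\ \text{ on }[0,\tau),\qquad\langle N\rangle_\tau\le\sum_kr_k^{-2\nu}S^k(\tau).
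\end{equation}

Let $\ell>0$ and $\lambda=\ell r_k^{1/q}$, so that $\lambda r_k=\ell r_k^\nu$. By Lemma~\ref{lem:loc}(ii),
\[
\E\int_0^\tau\one_{\{X^k<\lambda r_k\}}\,\d S^k\le C\ell r_k^\nu Y^k .
\]
At times when $X^k\ge\lambda r_k$, Jensen's inequality and $(\chi^k)^{m+1}\le(\chi^k)^2$ give $r_k\lambda^{m+1}\le C\dot D^k$. Since $u^{2\gamma}\le\lambda^{2\gamma}+\lambda^{-q}u^{m+1}$, at these times
\[
\dot S^k\le C\lambda^{-q}\big(r_k\lambda^{m+1}+\dot D^k\big)\le C\ell^{-q}r_k^{-1}\dot D^k .
\]
By Lemma~\ref{lem:loc}(iii) and \eqref{cells}, $\E D^k(\tau)\le Cr_k^{1+\nu}LY^k$. Altogether,
\[
\E S^k(\tau)\le C(\ell+\ell^{-q}L)\,r_k^\nu Y^k .
\]
We sum over $k$ using \eqref{cells} and choose $\ell=L^{1/(1+q)}$. This gives $\E\langle N\rangle_\tau\le CL^{2-1/\nu}$, and \eqref{epoch} finishes the proof.
\end{proof}

\begin{prop}\label{prop:lower}
Let $Z_0=L>0$ be constant and let $t,K>0$. Put $L_j=2^jL$ and $\rho_j=(4K/L_j)^{1/\nu}$. Then
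\begin{align}
\P(T=\infty)&\le CL^{-1/\nu},\label{never}\\
\P(T>t)&\le CL^{-1/\nu}+\P(M^*>K)+\frac Ct\sum_{j\ge0}L_j^{1-m}H(\rho_j).\label{late}
\end{align}
\end{prop}

\begin{proof}
We run an epoch at level $L_0$. Whenever the epoch at level $L_j$ ends before $T$ with $Z=L_{j+1}$, we restart and run an epoch at level $L_{j+1}$. Otherwise we stop. Since $Z\le\delta^{-\nu}M^*<\infty$, only finitely many epochs are run.

By Lemma~\ref{lem:epoch}, the probability that one of them fails is at most $C\sum_jL_j^{-1/\nu}\le CL^{-1/\nu}$. If none fails, the last one ends at $T$, so $T$ is the sum of their finite lengths. This proves \eqref{never}.

Let $\Delta_j$ be the increment of $A$ during the epoch at level $L_j$, with $\Delta_j=0$ if that epoch is not run. By \eqref{epoch}, $\E\Delta_j\le L_j$. On $\{M^*\le K\}$, inequality \eqref{holder} gives $H(\rho_j)\dot A\ge(L_j/4)^m$ during this epoch. Its length is therefore at most $CL_j^{-m}H(\rho_j)\Delta_j$. Markov's inequality yields \eqref{late}.
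\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
We may assume that $u_0\ne0$. As $\delta\downarrow0$, the number $Z_0$ increases to $I$.

\emph{Ad} (i). The bound on $\P(T=\infty)$ follows from \eqref{never}. For the lower bound on $\P(T<\infty)$, choose $L_*$ such that the right-hand side of \eqref{never} equals $1/2$ at $L=L_*$. If $Z_0\ge L_*$, then $\P(T<\infty)\ge1/2$.

Otherwise let $\varsigma=\inf\{t:Z_t=L_*\}$. Then $Z_{\cdot\wedge\varsigma}$ is a bounded submartingale and $\E A_\varsigma\le L_*$. By \eqref{dies}, its limit vanishes on $\{\varsigma\wedge T=\infty\}$. Hence
\[
Z_0\le L_*\,\P(\varsigma\wedge T<\infty).
\]
Restarting at $\varsigma$ on $\{\varsigma<T\}$ and using \eqref{never}, we obtain
\[
\P(T<\infty)\ge\P(T\le\varsigma,\ T<\infty)+\tfrac12\P(\varsigma<T)\ge\tfrac12\P(\varsigma\wedge T<\infty)\ge\frac{Z_0}{2L_*}.
\]
We let $\delta\downarrow0$.

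\emph{Ad} (iii). The condition $\gamma<(m+3)/4$ means that $\mu=2-(m-1)/q$ is positive. Then $H(\rho)\le C\rho^\mu$, uniformly in $\delta$. So the sum in \eqref{late} is at most $CL^{1-m}(K/L)^{\mu/\nu}$. As $\delta\downarrow0$ we have $L=Z_0\to\infty$, and therefore
\[
\P(T>t)\le\P(M^*>K)\le u_0(\R)/K .
\]
Since $K$ and $t$ are arbitrary, $T=0$ almost surely.

\emph{Ad} (iv). Here $m>1$ and $\nu\ge\nu_0>1+\beta$. There is $c'>0$ such that, for small $\delta$,
\[
L=Z_0\ge(2\delta)^{-\nu}u_0([0,\delta])\ge c'\delta^{1+\beta-\nu}.
\]
In particular, $L\to\infty$ as $\delta\downarrow0$. Once $L\ge4K$, we have $\rho_j\le1$, and thus $H(\rho_j)\le(\delta^{\nu_0-\nu}\log(1/\delta))^{m-1}$. The sum in \eqref{late} is then bounded by a constant times
\[
\big(\delta^{\nu_0-1-\beta}\log(1/\delta)\big)^{m-1},
\]
which tends to $0$. We conclude as in (iii).
\end{proof}

\subsection{Critical noise}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
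By translation and reflection, it suffices to show that $T<\infty$ almost surely when $u_0\neq0$ is carried by $[0,\infty)$. We take $w(x)=e^{-x/r}$ in \eqref{Z}, with $r>0$ to be chosen. Jensen's inequality gives $Z^m\le r^{m+1}\dot A$ before time $T$. So, by \eqref{epoch}, every epoch ends in finite time.

Consider an epoch at level $L$, and the balls $B^k=B_r(kr)$ for $k\ge0$. On $B^k\cap[0,\infty)$ the functions $w$ and $r^2w''$ are comparable to $e^{-k}$. As in \eqref{cells}, we have $\sum_ke^{-k}Y^k\le CL$ and $X^k\le Ce^kL$ on $[0,\tau)$. Since $\sigma^2\le c_1^2u^{m+1}$, Lemma~\ref{lem:loc}(iii) gives
\[
\E\langle N\rangle_\tau\le C\sum_ke^{-2k}\,\E D^k(\tau)\le CrL\sum_ke^{-k}Y^k\le CrL^2 .
\]
By \eqref{epoch}, we can fix $r$ so small that an epoch at any level fails with probability at most $1/4$.

We now run successive epochs until time $T$, each at the current value of $Z$, which lies in $2^{\mathbb Z}Z_0$. Let $s_j=-1$ if the $j$-th epoch is run and fails, and $s_j=1$ otherwise. The conditional expectation of $s_j$ given the past is at least $1/2$. By the strong law for martingales with bounded increments, $s_1+\dots+s_n\to\infty$ almost surely.

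On $\{T=\infty\}$, the value of $Z$ after $n$ epochs is $2^{s_1+\dots+s_n}Z_0$. But $Z\le M^*<\infty$, so this event is null.
\end{proof}

\appendix
\section{Existence of finite-mass solutions}\label{app}

The results above do not rely on this appendix; it shows that they are not vacuous on the line. As in \cite{DGG}, compactness comes from the sign of a nonlocal Dirichlet form.

\begin{prop}\label{prop:ex}
Let $m\ge1$ and let $u_0\ge0$ be a finite measure on $\R$. Let $f\in C([0,\infty))$ satisfy $f(0)=0$ and $f(s)^2\le C(1+s^{m+1})$. Then, on some filtered probability space, there is a finite-mass solution with $\sigma=f(u)$.
\end{prop}

\begin{proof}
\emph{Approximation.} For even $n$, let $h=1/n$. We regard $[-n/2,n/2)$ as a circle and divide it into cells $J_i$ of length $h$. With the discrete Laplacian $\Delta_h$, consider
\[
\d U_i=\Delta_h(U_+^m)_i\,\d t+h^{-1/2}f((U_i)_+)\,\d W_i,\qquad U_i(0)=h^{-1}u_0(J_i),
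\]
where the $W_i$ are independent Brownian motions. The coefficients are continuous, so a weak solution exists up to an explosion time \cite[Chapter IV]{IW}. While $U_i<0$, its drift is non-negative and its noise vanishes. Hence $U_i\ge0$. The total mass is then a non-negative local martingale, which excludes explosion.

Let $u^n$ be the associated step function, and let $\tau$ be the first time at which its mass reaches $L>u_0(\R)$. Then
\begin{equation}\label{A1}
\P(\tau<\infty)\le u_0(\R)/L,\qquad\E\int_0^\tau\!\!\int f(u^n)^2\le L^2 .
\end{equation}

\emph{Spatial regularity.} The operator $P_\eps=(1-\eps^2\Delta_h)^{-1}$ is convolution with a periodized two-sided geometric distribution. For fixed $\eps$ and $n\to\infty$, its density converges uniformly to $k_\eps(x)=\frac1{2\eps}e^{-|x|/\eps}$. In particular, it is at most $1/\eps$ for large $n$.

We apply It\^o's formula to $\langle u^n,P_\eps u^n\rangle$ and use $\eps^2\Delta_hP_\eps=P_\eps-1$. With \eqref{A1},
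\[
\E\int_0^\tau\langle u^n-P_\eps u^n,(u^n)^m\rangle\,\d t\le\eps L^2 .
\]
We symmetrize the integrand, use $(a-b)(a^m-b^m)\ge|a-b|^{m+1}$ for $a,b\ge0$, and apply Jensen's inequality. For large $n$ this gives
\begin{equation}\label{A2}
\E\int_0^\tau\|u^n-P_\eps u^n\|_{L^{m+1}}^{m+1}\,\d t\le2\eps L^2,\qquad\sup_{t\le\tau}\|P_\eps u^n\|_{L^{m+1}}^{m+1}\le\eps^{-m}L^{m+1}.
\end{equation}

\emph{Passage to the limit.} Consider any interval in $[0,\tau]$ between two stopping times, of length at most $t$. By \eqref{A2}, the expected integral of $\|u^n\|_{L^{m+1}}^{m+1}$ over it is at most $C_L(\eps+t\eps^{-m})$ for large $n$. Together with \eqref{A1} and Aldous' criterion \cite[Chapter VI]{JS}, this shows that $\langle u^n,\phi\rangle$ is tight in $C([0,\infty))$ for each $\phi\in C_c^\infty(\R)$. Hence $u^n$ is tight as a vaguely continuous, measure-valued process.

By Skorokhod's theorem, we may assume that a subsequence converges almost surely to some $u$, and that the suprema of the total masses converge as well. Then $P_\eps u^n\to k_\eps*u$ locally uniformly. By \eqref{A1} and \eqref{A2}, $u^n$ is Cauchy in probability in $L^{m+1}_{\rm loc}([0,\infty)\times\R)$, and its limit is a density of $u$. Consequently, $(u^n)^m\to u^m$ in $L^1_{\rm loc}$ and $f(u^n)\to f(u)$ in $L^2_{\rm loc}$, in probability.

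The continuous local martingales $\langle u^n_t-u^n_0,\phi\rangle-\int_0^t\langle(u^n)^m,\Delta_h\phi\rangle$ thus converge together with their brackets. It follows that $\langle u_t-u_0,\phi\rangle-\int_0^t\int u^m\phi''$ is a continuous local martingale with bracket $\int_0^t\int f(u)^2\phi^2$; see \cite[Chapter IX]{JS}. The martingale representation theorem \cite[Chapter 8]{DZ} provides $W$ on an extension of the probability space.

Finally, \eqref{A1}, \eqref{A2} and Fatou's lemma give $\int_0^t\int_\R(u+u^{m+1}+f(u)^2)<\infty$ almost surely. Since $u^m\le u+u^{m+1}$, the limit is a finite-mass solution.
\end{proof}

\end{document}
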